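\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\Fl}{\operatorname{Fl}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Asymptotics for the Betti numbers of real zero sets of Kac polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta\subset\R^n$ be a lattice polytope of dimension $n$. We study the common real zero set of $r\le n$ independent random polynomials
\[
\sum_{a\in d\Delta\cap\Z^n}\eta_ax^a,
\]
whose coefficients are i.i.d.\ with mean zero, variance one, and no atom at zero. For Gaussian plane curves, Bayraktar and Ki\c{s}isel bounded the expected number of components from below by $c\log d$ and left its order of growth open. We show that the order is $(\log d)^2$. In every dimension and codimension, each Betti number divided by $(\log d)^n$ converges in probability to a positive constant, and in mean if the coefficients have a bounded density. The limit does not depend on the law of the coefficients, and it depends on $\Delta$ only through the number of its flags. For $r=n$ this gives an explicit Kac law for systems with an arbitrary Newton polytope.
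\end{abstract}

\section{Introduction and Main Results}

The study of real zeros of random polynomials goes back to Bloch and P\'olya and to Littlewood and Offord. Kac \cite{Kac} proved that the polynomial $\eta_0+\eta_1x+\dots+\eta_dx^d$ with i.i.d.\ standard Gaussian coefficients has on average
\begin{equation}\label{kac}
\Big(\frac2\pi+o(1)\Big)\log d
\end{equation}
real zeros. Erd\H os and Offord \cite{EO} and Ibragimov and Maslova \cite{IM} extended this to other laws. Wilkins \cite{Wil} refined \eqref{kac} to a complete expansion, and Aljubran and Yattselev \cite{AY} carried that expansion over to bases of orthogonal polynomials on the unit circle. The proof in \cite{AY}, which builds on \cite{Wil}, divides $[0,1]$ in two. In the bulk the degree is invisible and the polynomial behaves like an infinite series. In the boundary layer the substitution $x=1-t/(d+1)$ produces a limit that does not depend on $d$. The logarithm is therefore universal, and the end point affects only lower order terms.

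In several variables much is known for the rotation invariant Kostlan ensemble. Gayet and Welschinger \cite{GW} showed that the mean Betti numbers of its real zero sets have order $d^{n/2}$. Nazarov and Sodin \cite{NS} obtained asymptotics for the number of components of the zero sets of this and many other Gaussian fields. Less is known when the coefficients are identically distributed. If they are Gaussian and the exponents fill the cube $[0,d]^n$, the covariance is a product, and the mean number of solutions of $n$ equations reduces to \eqref{kac}; see Edelman and Kostlan \cite[Section~7]{EK} and B\"urgisser \cite{Bur}. For the Gaussian curve
\begin{equation}\label{curve}
\sum_{0\le j,l\le d}\eta_{jl}\,x_1^jx_2^l=0,
\end{equation}
Bayraktar and Ki\c{s}isel \cite[Corollary~5.3]{BK} gave the lower bound $c\log d$ for the mean number of components. They stated the precise order of growth as an open question.

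We answer this question as part of a more general result. Let $\Delta\subset\R^n$ be a lattice polytope of dimension $n$, let $1\le r\le n$, and put
\begin{equation}\label{model}
P_d(x):=\sum_{a\in d\Delta\cap\Z^n}\eta_ax^a,\qquad Z_d:=\big\{x\in(\R\setminus\{0\})^n:\ P_d(x)=0\big\}.
\end{equation}
Here $\eta_a\in\R^r$, and all entries of all these vectors are independent copies of a random variable $\eta$ with
\begin{equation}\label{law}
\E\eta=0,\qquad \E\eta^2=1,\qquad \Prob(\eta=0)=0.
\end{equation}
Write $b_i$ for the Betti numbers over a fixed field. A \emph{flag} of $\Delta$ is a chain of faces $F_0\subset\dots\subset F_{n-1}$ with $\dim F_j=j$, and $\Fl(\Delta)$ is the number of flags. Finally, set
\begin{equation}\label{H}
H(u):=\int_{[0,\infty)^n}e^{-\langle u,\beta\rangle}\,\dd W(\beta),\qquad u\in(0,\infty)^n,
\end{equation}
where $W$ is a vector of $r$ independent white noises.

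\begin{theorem}\label{thm}
Let $0\le i\le n-r$. The limit
\[
\nu_i:=\lim_{R\to\infty}R^{-n}\,\E\, b_i\big(\{H=0\}\cap[e^{-R},1]^n\big),\qquad R\in\N,
\]
exists and is positive and finite. Put $A_i:=2^n\Fl(\Delta)\nu_i/n!$, and let $Z_d$ be given by \eqref{model}--\eqref{law}.
\begin{enumerate}
\item[(i)] As $d\to\infty$, $b_i(Z_d)/(\log d)^n\to A_i$ in probability.
\item[(ii)] If $\eta$ has a bounded density, the convergence holds in $L^1$.
\item[(iii)] If $\eta$ has a bounded density and $\E|\eta|^p<\infty$ for some $p>2$, then
\[
\E\, b_i(Z_d)=A_i(\log d)^n+\mathcal O\big((\log d)^{n-1}\big).
\]
\end{enumerate}
For $i=0$ all three statements remain true if only the compact components of $Z_d$ are counted.
\end{theorem}

\begin{corollary}\label{cor}
Let $\eta$ be as in Theorem~\ref{thm}(iii), for instance standard Gaussian.
\begin{enumerate}
\item[(i)] Let $\nu>0$ be the constant $\nu_0$ for $n=2$, $r=1$. The mean number of components of the curve \eqref{curve}, in $\R^2$ or in $\R\mathrm P^2$, is $16\nu(\log d)^2+\mathcal O(\log d)$. If the sum is taken over $j+l\le d$ instead, it is $12\nu(\log d)^2+\mathcal O(\log d)$.
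\item[(ii)] If $r=n$, then
\[
\E\,\#Z_d=\frac{\Gamma\big(\frac{n+1}2\big)}{n!\,\pi^{(n+1)/2}}\,\Fl(\Delta)\,(\log d)^n+\mathcal O\big((\log d)^{n-1}\big).
\]
\end{enumerate}
\end{corollary}

For $n=1$ the last formula recovers \eqref{kac}. By Kushnirenko's theorem the same system has $n!\operatorname{vol}(\Delta)d^n$ solutions in the complex torus, so the number of flags does for real solutions what the volume does for complex ones. Theorem~\ref{thm}(i) includes coefficients $\pm1$. For such discrete laws we do not prove convergence of the mean.

The proof applies the bulk and boundary layer decomposition of \cite{AY,Wil} to one variable after another. Each flag gives coordinates $y_1,\dots,y_n\in(0,1]$. The layer of $y_1$ has width $1/d$, as in one variable, while the layer of $y_j$ has width $\max\{1/d,1-y_1,\dots,1-y_{j-1}\}$. The bulk is thus the region $1/d\ll1-y_1\ll\dots\ll1-y_n\ll1$, whose logarithmic volume is $(\log d)^n/n!$. There $P_d$ is close to $H$. Most of the work goes into showing that the rescaled layers carry a bounded amount of topology.

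Several other ideas are borrowed. Decomposition by flags is known from random polytopes and Hilbert geometry \cite{BB,VW}, where $\Fl(\Delta)$ also governs logarithmic asymptotics. Strong approximation by the one-variable field $H$ appears in \cite{DPSZ}. The constant $\nu_0$ is of the kind introduced in \cite{NS}, and we prove positivity by the barrier method of \cite{NS,GW}. Bounding the topology by a low degree approximation follows Diatta and Lerario \cite{DL}. Lemma~\ref{lem:corner} is a multivariate relative of the theorem of Michelen and Yakir \cite{MY} that a random Taylor series has no double zeros away from the origin.

\section{Auxiliary Estimates}

Throughout, $c$ and $C$ are positive constants whose values may change from line to line. Unless stated otherwise they depend only on $n$, $r$, $\Delta$, and the law of $\eta$. The degree $d$ is large, and $\N=\{0,1,\dots\}$.

For each nonempty proper face $F$ of $\Delta$, fix $v_F\in\Z^n$ such that $\langle\cdot,v_F\rangle$ attains its minimum over $\Delta$ exactly on $F$. Given a flag, put $v_j:=v_{F_{j-1}}$ for $1\le j\le n$. The cones spanned by $v_1,\dots,v_n$, one for each flag, form a complete simplicial fan, namely the barycentric subdivision of the normal fan of $\Delta$. A flag and a vector $\sigma\in\{\pm1\}^n$ define a \emph{chart}
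\[
x_l=\sigma_l\prod_{j=1}^ny_j^{(v_j)_l},\qquad 1\le l\le n,\quad y\in(0,1]^n.
\]
The $2^n\Fl(\Delta)$ charts cover $(\R\setminus\{0\})^n$. Charts with different $\sigma$ are disjoint. Two charts with the same $\sigma$ meet where $y_j=1$ for all $j$ at which their faces $F_{j-1}$ differ, and their coordinates $y$ agree there.

Fix a chart. Let $a_0$ be the vertex $F_0$ and set $\lambda_j(a):=\langle a-da_0,v_j\rangle$. This function is non-negative on $d\Delta$ and vanishes there exactly on $dF_{j-1}$. The map $\lambda=(\lambda_1,\dots,\lambda_n)$ sends $\Z^n$ bijectively onto a sublattice $\Lambda\subset\Z^n$ of some finite index $q$, so $q\Z^n\subset\Lambda$. After division by $x^{da_0}$, the polynomial $P_d$ becomes
\[
P(y)=\sum_{\alpha\in\mathcal A_d}\xi_\alpha y^\alpha,\qquad \mathcal A_d:=\lambda(d\Delta\cap\Z^n),
\]
where $\xi_{\lambda(a)}=\sigma^{a-da_0}\eta_a$. The sets $\mathcal A_d$ increase with $d$, and the sign in $\xi_\alpha$ depends only on $\alpha$. Within one chart we may therefore regard $(\xi_\alpha)_{\alpha\in\Lambda\cap\N^n}$ as a single independent family that does not depend on $d$.

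\begin{lemma}\label{lem:exp}
There is $\kappa\in(0,1)$, independent of $d$, such that with $\alpha_0:=d$,
\[
\{\alpha\in\Lambda:\ 0\le\alpha_j\le\kappa\alpha_{j-1}\ \forall j\}\subset\mathcal A_d\subset\{\alpha\in\Lambda:\ 0\le\alpha_j\le\alpha_{j-1}/\kappa\ \forall j\}.
\]
\end{lemma}

\begin{proof}
By homogeneity it is enough to prove the corresponding inclusions for real points and $d=1$. Put $\lambda_0:=1$ and $F_n:=\Delta$. If $\lambda_{j-1}$ vanishes at a vertex of $\Delta$, so does $\lambda_j$. Hence for small $\kappa$ we have $\lambda_j\le\lambda_{j-1}/\kappa$ at all vertices, and therefore on $\Delta$.

Next, let $h=\sum_{j=0}^nh_j\lambda_j\ge0$ be one of the facet inequalities of $\Delta$, and let $h_m$ be its first non-zero coefficient. On $F_m$ we have $h=h_m\lambda_m$, and $\lambda_m$ is positive somewhere on $F_m$. Thus $h_m>0$. For small $\kappa$, the inequalities $0\le\lambda_j\le\kappa\lambda_{j-1}$ then imply $h\ge0$.
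\end{proof}

We now divide the chart into cells. Let $L:=\lfloor\log d\rfloor$. For integers $L=k_0\ge k_1\ge\dots\ge k_n\ge k_{n+1}=0$, put $k=(k_1,\dots,k_n)$ and
\[
\delta_j:=e^{-k_j},\qquad N_k:=(\delta_1\cdots\delta_n)^{-1},\qquad g(k):=\min_{0\le j\le n}(k_j-k_{j+1}).
\]
Let $I_j:=[1/e,1]$ if $k_j<k_{j-1}$ and $I_j:=[0,1]$ otherwise. The \emph{cell} $k$ consists of the points
\[
y=1-\delta u:=(1-\delta_ju_j)_{j=1}^n,\qquad u\in U_k:=I_1\times\dots\times I_n.
\]
The cells cover $[0,1]^n$, as one sees by choosing $k_j=\min\{k_{j-1},\lfloor-\log(1-y_j)\rfloor\}$ recursively. On the cell $k$,
\begin{equation}\label{scale}
\delta_j/e\le\max\{\delta_0,1-y_1,\dots,1-y_j\}\le\delta_j,\qquad 1\le j\le n.
\end{equation}
The gaps $k_j-k_{j+1}$ add up to $L$, so for each $g\ge0$,
\begin{equation}\label{count}
\#\{k:\ g(k)=g\}\le CL^{n-1}.
\end{equation}
Cells with $g(k)\ge1$ are called \emph{bulk cells}. For them $U_k=U:=[1/e,1]^n$. Define
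\[
f_k(u):=(q/N_k)^{1/2}P(1-\delta u),\qquad h_k(u):=N_k^{-1/2}H(\delta u).
\]
Each component of $H$ has covariance $\prod_j(u_j+u_j')^{-1}$, so $h_k$ has the same law as $H$. Let $V_k(s)$ be the set of $u\in\mathbb C^n$ with $\operatorname{dist}(u_j,I_j)<s$ for all $j$.

\begin{lemma}\label{lem:sup}
There is $c_0\in(0,1/10)$ such that
\begin{equation}\label{decay}
|(1-\delta u)^\alpha|\le Ce^{-c\langle\delta,\alpha\rangle},\qquad \alpha\in\mathcal A_d,\quad u\in V_k(2c_0).
\end{equation}
Moreover, $M_k:=\sup_{V_k(c_0)}|f_k|$ satisfies $\E M_k^2\le C$.
\end{lemma}

\begin{proof}
Take $y$ in the cell with $|1-\delta_ju_j-y_j|\le2c_0\delta_j$ for all $j$. Then
\[
|1-\delta_ju_j|\le\exp\big(-(1-y_j)+2c_0\delta_j\big).
\]
By Lemma~\ref{lem:exp}, $\alpha_j\le\kappa^{-n}\alpha_l$ for $0\le l\le j$. Also $\delta_0\alpha_0\le e$. Hence \eqref{scale} gives $\langle\delta,\alpha\rangle\le C\big(1+\sum_j(1-y_j)\alpha_j\big)$, and \eqref{decay} follows for small $c_0$. Since $\sum_{\alpha\in\N^n}e^{-c\langle\delta,\alpha\rangle}\le CN_k$, we get $\E|f_k(u)|^2\le C$ on $V_k(2c_0)$. The mean value inequality on polydiscs gives the bound for $M_k$.
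\end{proof}

A \emph{box} is a product of compact intervals, some of which may be points. For a smooth map $f$ and a box $Q$, put $\|f\|_Q:=\max_Q(|f|+\|Df\|)$.

\begin{lemma}\label{lem:couple}
The family $(\xi_\alpha)$ and the noise $W$ can be coupled so that, for every bulk cell,
\[
\E\|f_k-h_k\|_U^2\le\omega(g(k)).
\]
Here $\omega$ is a bounded function that does not depend on $d$ and tends to zero at infinity. If $\E|\eta|^p<\infty$ for some $p>2$, one can take $\omega(g)=Ce^{-cg}$.
\end{lemma}

\begin{proof}
The components are independent, so we may assume $r=1$. Partition $[0,\infty)^n$ into the blocks $\Pi=\prod_j[qm_j^2,q(m_j+1)^2)$, $m\in\N^n$. A block of volume $|\Pi|$ contains $|\Pi|/q$ points of $\Lambda$. The central limit theorem holds with convergence of second moments, uniformly in the signs of the summands. So there is a coupling, independent across blocks, with
\begin{equation}\label{clt}
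\E\Big|\sqrt q\sum_{\alpha\in\Pi\cap\Lambda}\xi_\alpha-W(\Pi)\Big|^2\le|\Pi|\,\omega_0(|\Pi|),
\end{equation}
where $\omega_0$ is bounded and decreases to zero. If $\E|\eta|^p<\infty$, the normalized sums have bounded $p$-th moments. The Berry--Esseen inequality and the quantile coupling then give $\omega_0(v)\le Cv^{-c}$.

Fix $u\in V_k(2c_0)$ and write $g=g(k)$. By Cauchy's estimates and the mean value inequality, it suffices to bound $\E|f_k(u)-h_k(u)|^2$ uniformly in $u$. In a bulk cell $|1-\delta_ju_j|$ and $|e^{-\delta_ju_j}|$ are both at most $e^{-c\delta_j}$. In particular \eqref{decay} holds for all $\alpha\in\N^n$.

First extend the sum defining $f_k$ from $\mathcal A_d$ to $\Lambda\cap\N^n$. By Lemma~\ref{lem:exp}, each new exponent has $\alpha_j>\kappa\alpha_{j-1}$ for some $j$. If $j=1$, then $\delta_1\alpha_1>\kappa e^g$. If $j\ge2$, then $\alpha_{j-1}$ takes at most $1+\alpha_j/\kappa$ values, while $\delta_{j-1}/\delta_j\le e^{-g}$. In either case the sum of $e^{-c\langle\delta,\alpha\rangle}$ over these exponents is at most $CN_ke^{-g}$. The mean square error is thus at most $Ce^{-g}$.

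Next let $\beta^\Pi$ be the lowest corner of $\Pi$ and put $e_\Pi:=e^{-\langle\delta u,\beta^\Pi\rangle}$. For $\beta\in\Pi$ we have $0\le\beta_j-\beta_j^\Pi\le C\big(1+(\beta_j^\Pi)^{1/2}\big)$. We also have $|1-\delta_ju_j-e^{-\delta_ju_j}|\le C\delta_j^2$ and $\delta_j\le e^{-g}$. Hence for $\beta\in\Pi$ and $\alpha\in\Pi\cap\Lambda$,
\[
|e^{-\langle\delta u,\beta\rangle}-e_\Pi|\le Ce^{-g/2}e^{-c\langle\delta,\beta\rangle},\qquad
|(1-\delta u)^\alpha-e_\Pi|\le Ce^{-g/2}e^{-c\langle\delta,\alpha\rangle}.
\]
So replacing both kernels by $e_\Pi$ on each block causes another mean square error of at most $Ce^{-g}$.

Finally, $|\Pi|\ge\sqrt{\beta_1}$ for $\beta\in\Pi$. By \eqref{clt} and independence, the remaining difference has mean square at most
\[
\frac1{N_k}\sum_\Pi|e_\Pi|^2|\Pi|\,\omega_0(|\Pi|)\le C\int_0^\infty e^{-cs}\omega_0\big(\sqrt{se^g}\big)\,\dd s.
\]
This tends to zero as $g\to\infty$, and does so exponentially fast if $\omega_0(v)\le Cv^{-c}$.
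\end{proof}

For a closed face $G$ of a box $Q$, including $G=Q$, let $J(G)$ be the set of coordinates that vary on $G$. For a smooth $\R^r$-valued map $f$, put
\begin{equation}\label{tau}
\tau(f,Q):=\min_G\ \min_{u\in G,\ \theta\in S^{r-1}}\Big(|f(u)|+\big|(\theta\cdot\partial_jf(u))_{j\in J(G)}\big|\Big).
\end{equation}
Thus $\tau(f,Q)>0$ exactly when $0$ is a regular value of $f$ on every face. Moreover,
\[
|\tau(f,Q)-\tau(h,Q)|\le\|f-h\|_Q.
\]
Write $b=\sum_ib_i$ for the total Betti number.

\begin{lemma}\label{lem:top}
\begin{enumerate}
\item[(i)] Let $K$ be a finite union of boxes, any two of which are disjoint or meet in a common face. Let $f,h$ be smooth near $K$. Suppose that $\tau((1-s)h+sf,Q)>0$ for each of these boxes and all $s\in[0,1]$. Then $\{f=0\}\cap K$ and $\{h=0\}\cap K$ are homeomorphic.
\item[(ii)] Let $f$ be holomorphic and bounded by $M$ on $V_k(c_0)$, and real at real points. For every box $Q\subset U_k$ with $\tau(f,Q)>0$,
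\[
b(\{f=0\}\cap Q)\le C\log^n\big(2+M/\tau(f,Q)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The open faces form a Whitney stratification of $K$. By the hypothesis they induce a Whitney stratification of $\{(u,s):u\in K,\ (1-s)h(u)+sf(u)=0\}$, for $s$ in a neighborhood of $[0,1]$. The projection to $s$ is proper and is a submersion on every stratum. By Thom's first isotopy lemma \cite[Part~I, Section~1.5]{GM}, such a map is a locally trivial fibration. This proves (i).

For (ii), the partial sums of the Chebyshev expansion of $f$ on $U_k$ are real polynomial maps $p_D$, of degree at most $D$ in each variable, with $\|f-p_D\|_{U_k}\le CMe^{-cD}$. For some $D\le C\log(2+M/\tau(f,Q))$ this is less than $\tau(f,Q)$. By (i), the zero set of $f$ in $Q$ is then homeomorphic to $\{-|p_D|^2\ge0\}\cap Q$. Milnor \cite[Theorem~3]{Mil} proved that a subset of $\R^n$ defined by weak polynomial inequalities whose degrees add up to $m$ has total Betti number at most $\frac12(2+m)(1+m)^{n-1}$. The claim follows.
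\end{proof}

Let $\tau_k$ be the minimum of $\tau(f_k,Q)$ over the finitely many boxes $Q\subset U_k$ whose intervals have end points in $\{0,e^{-2},e^{-1},1\}$. Set
\[
T_k:=\log^n(2+M_k/\tau_k),
\]
with $T_k=\infty$ if $\tau_k=0$. The next estimate holds in the boundary layers as well as in the bulk.

\begin{lemma}\label{lem:trans}
For every cell, $\Prob(\tau_k<\varepsilon)\le C\varepsilon^c$ whenever $\varepsilon\ge N_k^{-1/2}$. If $\eta$ has a bounded density, this holds for all $\varepsilon>0$.
\end{lemma}

\begin{proof}
It suffices to treat one face $G$ of one box, and small $\varepsilon$. Let $\ell$ be a large constant, chosen at the end. Define $\rho$ by $\varepsilon=\rho^{\ell^{n+1}}$ and put $\rho_j:=\rho^{\ell^j}$ for $0\le j\le n+1$. We may assume $\rho<1/2$. By Lemma~\ref{lem:sup}, $M_k\le1/\rho$ outside an event of probability $C\rho^2$. In that case the first and second derivatives of $f_k$ are at most $C/\rho$ on $U_k$.

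Suppose that $M_k\le1/\rho$ and that the expression in \eqref{tau} is less than $\varepsilon$ at $(u,\theta)$. Put $y=1-\delta u$, and let $m\in\{0,\dots,n\}$ be the largest index such that $y_j\ge\rho_j$ for all $1\le j\le m$. Let $f^{(m)}$ be obtained from $f_k$ by setting $y_{m+1}=0$, with $f^{(n)}:=f_k$. By Lemma~\ref{lem:exp}, $\alpha_{m+1}=0$ forces $\alpha_j=0$ for all $j>m$. So $f^{(m)}$ depends only on $u_1,\dots,u_m$.

If $m<n$, then $y_{m+1}<\rho_{m+1}<1/2$, which forces $k_{m+1}=\dots=k_n=0$. Hence $N_k=(\delta_1\cdots\delta_m)^{-1}$ in all cases. Put $J:=J(G)\cap\{1,\dots,m\}$ and $D:=r+|J|$. The derivative bounds give
\[
|f^{(m)}(u)|+\big|(\theta\cdot\partial_jf^{(m)}(u))_{j\in J}\big|\le C\rho_{m+1}/\rho.
\]
The admissible values of $(u_1,\dots,u_m,\theta)$ have a deterministic $\rho_{m+1}$-net with at most $C\rho_{m+1}^{1-D}$ points. The last inequality holds, with a larger $C$, at one of these points. At that point the vector
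\[
Y:=\big(f^{(m)},(-y_j\,\theta\cdot\partial_jf^{(m)})_{j\in J}\big)
=\Big(\frac q{N_k}\Big)^{1/2}\sum_\alpha y^\alpha\big(\xi_\alpha,(\delta_j\alpha_j\,\theta\cdot\xi_\alpha)_{j\in J}\big)\in\R^D
\]
satisfies $|Y|\le t:=C\rho_{m+1}/\rho$. The sum runs over the exponents of $f^{(m)}$, and $t\ge\varepsilon$. We claim that at each point of the net
\begin{equation}\label{ball}
\Prob(|Y|\le t)\le C\rho_m^{-C}t^D.
\end{equation}

Put $d_0:=2q(2/\kappa)^n$ and $\gamma_j:=(\kappa/2)^j\max\{1/\delta_j,d_0\}$. Let $\mathcal B$ be the set of $\alpha\in q\Z^n$ with $\gamma_j\le\alpha_j\le2\gamma_j$ for $j\le m$ and $\alpha_j=0$ for $j>m$. For $d\ge d_0$, Lemma~\ref{lem:exp} gives $\mathcal B\subset\mathcal A_d$. We have $\gamma_j\ge2q$ and $c\le\delta_j\gamma_j\le C$. Therefore $\#\mathcal B\ge cN_k$, and under the uniform measure on $\mathcal B$ the variables $\delta_j\alpha_j$, $j\le m$, are independent and bounded, with variances at least $c$.

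Also $c\rho_m^C\le y^\alpha\le1$ on $\mathcal B$. Indeed, if $k_j\ge1$ then $y_j^{\alpha_j}\ge(1-\delta_j)^{2\gamma_j}\ge c$, and if $k_j=0$ and $j\le m$ then $\alpha_j\le C$ and $y_j\ge\rho_m$. Let $Y'$ be the part of $Y$ indexed by $\mathcal B$; it is independent of $Y-Y'$. For $s=(s_0,(s_j)_{j\in J})\in\R^r\times\R^J$ we obtain
\begin{equation}\label{var}
\operatorname{Var}(s\cdot Y')=\frac q{N_k}\sum_{\alpha\in\mathcal B}y^{2\alpha}\Big|s_0+\theta\sum_{j\in J}s_j\delta_j\alpha_j\Big|^2\ge c\rho_m^C|s|^2.
\end{equation}

Rudelson and Vershynin \cite[Theorem~1.1]{RV} showed that if a random vector has independent coordinates with densities at most $A$, then its orthogonal projection onto any $D$-dimensional subspace has density at most $(CA)^D$. If $\eta$ has a bounded density, this and \eqref{var} bound the density of $Y'$ by $C\rho_m^{-C}$, which gives \eqref{ball}.

For a general law, $|\E e^{\mathrm iv\eta}|\le e^{-v^2/4}$ for small $|v|$. Each scalar coefficient enters $s\cdot Y'$ with a factor at most $C|s|N_k^{-1/2}$. So \eqref{var} gives
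\[
|\E e^{\mathrm is\cdot Y}|\le\exp(-c\rho_m^C|s|^2),\qquad |s|\le cN_k^{1/2}.
\]
Now $t\ge N_k^{-1/2}$, and \eqref{ball} follows from Esseen's inequality \cite[Lemma~7.17]{TV},
\[
\Prob(|Y|\le t)\le Ct^D\int_{|s|\le c/t}|\E e^{\mathrm is\cdot Y}|\,\dd s.
\]

Summing \eqref{ball} over the net gives at most $C\rho_{m+1}\rho^{-D}\rho_m^{-C}\le C\rho_m^{\ell-C'}$, where $C'$ does not depend on $\ell$. Take $\ell\ge C'+1$ and sum over $m$. The total probability is at most $C\rho=C\varepsilon^c$.
\end{proof}

For a discrete law, Lemma~\ref{lem:trans} says nothing about cells with bounded $N_k$. These need a different argument.

\begin{lemma}\label{lem:corner}
For each fixed $k$, the variable $T_k$ converges in law to an almost surely finite limit as $d\to\infty$.
\end{lemma}

\begin{proof}
For large $d$ we have $L>k_1$, so $U_k$ does not depend on $d$ and $I_1=[1/e,1]$. By \eqref{decay}, $f_k$ converges almost surely, uniformly on $V_k(2c_0)$, to the series $f$ with exponents in $\bigcup_d\mathcal A_d$. It remains to show that $\tau(f,Q)>0$ almost surely for each box $Q\subset U_k$.

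Suppose the expression in \eqref{tau} vanishes at a point of a face $G$. Let $m$ be the largest index such that $y_1,\dots,y_m>0$ at this point, and define $f^{(m)}$ and $J$ as in the previous proof. The case $m=0$ means $\xi_0=0$, which has probability zero by \eqref{law}.

For $m\ge1$, let $G'$ be the set of $(u_1,\dots,u_m)\in\R^m$ such that $y_1,\dots,y_m>0$, the coordinates outside $J$ have their values on $G$, and $\operatorname{dist}(u_j,I_j)<c_0$ for $j\in J$. This is an analytic manifold on which $0<y_1<1$. Our supposition says that $0$ is not a regular value of $f^{(m)}$ on $G'$. We show that this has probability zero, adding the components of $f^{(m)}$ one at a time.

Assume that $0$ is a regular value of the first $l-1$ components, and condition on them. Their common zero set $\Gamma\subset G'$ is an analytic manifold, possibly of dimension zero. Let $\varphi$ be the restriction of the $l$-th component to $\Gamma$, and fix a compact set $K\subset\Gamma$. It suffices to show that the event $E$ that $\varphi$ and $\dd\varphi$ have a common zero in $K$ has probability zero. From here on constants may depend on $k$ and $K$.

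By Lemma~\ref{lem:exp}, each monomial $y_1^{qt}$, $t\ge1$, occurs in $\varphi$. Replacing its coefficient by an independent copy gives a function $\varphi_t=\varphi+\zeta_ty_1^{qt}$. Let $E_t$ be the event $E$ for $\varphi_t$. If $E_t$ occurs and $\zeta_t\ne0$, then at some point of $K$
\begin{equation}\label{sing}
0<|\varphi|\le|\zeta_t|e^{-ct},\qquad|\dd\varphi|\le Ct|\varphi|.
\end{equation}
The \L ojasiewicz gradient inequality \cite[Section~6]{BM} and compactness give $\mu<1$ and $c_1>0$, depending on $\varphi$, such that $|\dd\varphi|\ge c_1|\varphi|^\mu$ at all points of $K$ where $|\varphi|\le c_1$. Almost surely $|\zeta_t|\le t$ for large $t$. Hence \eqref{sing} almost surely fails for all large $t$, and $\Prob(E_t,\ \zeta_t\ne0)\to0$.

Exchanging the two copies of the coefficient shows that this probability equals $\Prob(E,\ \zeta_t\ne0)$. The event $E$ can be approximated by events that involve finitely many coefficients. So $\Prob(E,\ \zeta_t\ne0)\to\Prob(E)\Prob(\zeta_1\ne0)$. Since $\eta$ is not constant, $\Prob(E)=0$.
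\end{proof}

Define $M_k'$, $\tau_k'$, $T_k'$ in the same way from $h_k$ on $U$. They make sense for all $k\in\Z^n$, and their joint law does not depend on $k$. As in Lemma~\ref{lem:sup}, $\E(M_k')^2\le C$. Letting $g(k)\to\infty$ in Lemmas~\ref{lem:couple} and~\ref{lem:trans}, we obtain
\begin{equation}\label{Hbounds}
\Prob(\tau_k'<\varepsilon)\le C\varepsilon^c\quad\text{for all }\varepsilon>0,\qquad\text{and hence}\qquad\E(T_k')^2\le C.
\end{equation}

\section{Proof of Theorem~\ref{thm}}

Fix $i$. The \emph{bulk} of a chart is the union of its bulk cells. On it $y_j<1$ for all $j$, so the bulks of different charts are disjoint compact sets. Let $B_d$ be the $i$-th Betti number of the part of $Z_d$ in the bulk of a given chart.

For $k\in\Z^n$ put $Q_k:=\prod_j[e^{-k_j-1},e^{-k_j}]$. For a finite union $K$ of such boxes, put $B(K):=b_i(\{H=0\}\cap K)$. In the variable $1-y$, the bulk of a chart is
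\[
S_L:=\bigcup_{L>k_1>\dots>k_n>0}Q_k.
\]

\begin{lemma}\label{lem:delete}
Omitting one box $Q_k$ from a union $K$ changes $B(K)$ by at most $CT_k'$. Omitting the cell $k$ from a union of bulk cells changes the $i$-th Betti number of the part of $Z_d$ in that union by at most $CT_k$. Moreover,
\begin{equation}\label{reduction}
\Big|b_i(Z_d)-\sum_{\rm charts}B_d\Big|\le C\sum_{\rm charts}\ \sum_{g(k)=0}T_k,
\end{equation}
and the right-hand side also bounds the number of non-compact components of $Z_d$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_m$ be compact semianalytic sets, and write $X_S:=\bigcap_{l\in S}X_l$. These sets have a common triangulation, so the Mayer--Vietoris sequence applies. By induction it gives $b(\bigcup_lX_l)\le\sum_{S\ne\emptyset}b(X_S)$. Put $X:=\bigcup_{l\ge2}X_l$. Applying the sequence once more, and then the last inequality to the sets $X_1\cap X_l$, we get
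\begin{equation}\label{MV}
|b_i(X\cup X_1)-b_i(X)|\le b(X_1)+b(X\cap X_1)\le\sum_{S\ni1}b(X_S).
\end{equation}

By \eqref{scale}, if two cells meet, in the same chart or in different ones, their indices differ by at most $1$ in each coordinate. So a cell meets at most $C$ others. Each of its nonempty intersections with other cells is one of the boxes in the definition of $\tau_k$. The same is true of the boxes $Q_k$. The first two claims now follow from \eqref{MV} and Lemma~\ref{lem:top}(ii).

For \eqref{reduction} we may assume that the right-hand side is finite. The function $\min_jy_j$ is continuous, positive and semialgebraic on $(\R\setminus\{0\})^n$, and the sets $\{\min_jy_j\ge s\}$, $s>0$, are compact. By Hardt's triviality theorem \cite[Section~9.3]{BCR}, $Z_d\cap\{\min_jy_j\ge s\}$ is a deformation retract of $Z_d$ for small $s$. This truncation only moves the end point $u_j=1$ to $1-s$ in cells with $k_j=0$. By continuity, the moved boxes in a cell with $g(k)=0$ have $\tau\ge\tau_k/2$ for small $s$. Omit these cells one at a time and use \eqref{MV} and Lemma~\ref{lem:top}(ii). What remains is the disjoint union of the bulks, which proves \eqref{reduction}.

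A non-compact component cannot lie in the union of the bulks. For small $s$ it therefore meets a truncated cell with $g(k)=0$. Such a cell meets at most $CT_k$ components.
\end{proof}

\begin{lemma}\label{lem:limit}
The limit $\nu_i$ exists and lies in $(0,\infty)$. Moreover,
\[
\E B(S_L)=\frac{\nu_i}{n!}L^n+\mathcal O(L^{n-1}),\qquad\text{and}\qquad\frac{B(S_L)}{L^n}\to\frac{\nu_i}{n!}\quad\text{in mean}.
\]
\end{lemma}

\begin{proof}
The field
\begin{equation}\label{stationary}
\widetilde H(t):=H(e^{-t_1},\dots,e^{-t_n})\prod_j(2e^{-t_j})^{1/2}
\end{equation}
has independent components with covariance $\prod_j\operatorname{sech}\big((t_j-t_j')/2\big)$. It is therefore stationary, mixing, and invariant in law under permutations of the coordinates. In the variable $t$ the boxes $Q_k$ are unit cubes. By Lemma~\ref{lem:delete} and \eqref{Hbounds}, omitting $m$ boxes changes $B$ by at most $Cm$ in $L^2$.

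Let $K_R:=[e^{-R},1]^n$ and $a_R:=R^{-n}\E B(K_R)$. From $K_{RR'}$ omit the boxes for which some $k_j\equiv-1\pmod R$. There are at most $n(RR')^n/R$ of them. What remains is the union of $(R')^n$ disjoint translates, in the variable $t$, of $K_{R-1}$. Since $K_{R-1}$ and $K_R$ differ by at most $nR^{n-1}$ boxes, $|a_{RR'}-a_R|\le C/R$. Thus $|a_R-a_{R'}|\le C/R+C/R'$. So $\nu_i$ exists, it is finite, and $a_R=\nu_i+\mathcal O(1/R)$.

Now omit from $K_L$ the $\mathcal O(L^{n-1})$ boxes in which two coordinates of $k$ differ by at most $1$. This leaves $n!$ disjoint sets, obtained from each other by permuting coordinates. One of them differs from $S_L$ by $\mathcal O(L^{n-1})$ boxes. This gives the formula for $\E B(S_L)$.

Next fix $R$. After omitting $\mathcal O(L^n/R+RL^{n-1})$ boxes, $S_L$ becomes a disjoint union of $(1+o(1))(L/R)^n/n!$ translates of $K_{R-1}$. The values of $B$ on these translates are identically distributed and square integrable. By mixing, their covariances tend to zero with the distance. Their average therefore tends to $\E B(K_{R-1})$ in $L^2$. Hence
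\[
\limsup_{L\to\infty}\E\big|L^{-n}B(S_L)-\nu_i/n!\big|\le C/R,
\]
and $R$ is arbitrary.

For positivity, write points of $\R^n$ as $(w,w',w'')\in\R^{i+1}\times\R^{n-r-i}\times\R^{r-1}$. The map
\[
\big((|w|^2-2)^2+|w'|^2-1,\ w''\big)
\]
has $0$ as a regular value. Its zero set is homeomorphic to $S^i\times S^{n-r-i}$, which has $b_i\ge1$. An affine change of variables gives a map $\phi$ for which this set lies in the interior of $U$.

By \eqref{H}, the support of the law of each component of $H$ in $C^1(U)$ is the closure of the space of Laplace transforms of $L^2$ functions. This closure contains every $e^{-\langle u,\beta\rangle}$ with $\beta\in\N^n$, and these functions span a dense subspace. So with some probability $\pi_0>0$,
\[
\|H-\phi\|_U<\min\Big\{\tau(\phi,U),\ \min_{\partial U}|\phi|\Big\}.
\]
By Lemma~\ref{lem:top}(i), the interior of $U$ then contains a component of $\{H=0\}$ with $b_i\ge1$. By stationarity the same holds in each $Q_k$ with probability at least $\pi_0$. Thus $\nu_i\ge\pi_0$.
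\end{proof}

Work in one chart, with the coupling of Lemma~\ref{lem:couple}. Call a bulk cell \emph{bad} if $\|f_k-h_k\|_U\ge\tau_k'$. Put
\[
\mathcal R_d:=\sum_{g(k)=0}T_k+\sum_{k\ \rm bad}(T_k+T_k').
\]

\begin{lemma}\label{lem:error}
We have $|B_d-B(S_L)|\le C\mathcal R_d$, and $\mathcal R_d/L^n\to0$ in probability. If $\eta$ has a bounded density, then $\E\mathcal R_d=o(L^n)$. If in addition $\E|\eta|^p<\infty$ for some $p>2$, then $\E\mathcal R_d=\mathcal O(L^{n-1})$.
\end{lemma}

\begin{proof}
Consider the maps $(1-s)H(w)+s\sqrt q\,P(1-w)$, $0\le s\le1$. On $Q_k$ they become $(1-s)h_k+sf_k$ after rescaling. If the cell $k$ is not bad, they all have $0$ as a regular value on every face of $Q_k$. By Lemma~\ref{lem:top}(i), the zero sets of $H(w)$ and $P(1-w)$ in the union of these boxes are homeomorphic. Restoring the bad cells by Lemma~\ref{lem:delete} gives the first claim.

For any $\varepsilon>0$, Lemma~\ref{lem:couple} and \eqref{Hbounds} show that a bulk cell is bad with probability at most $C\varepsilon^c+\omega(g(k))/\varepsilon^2$. Taking $\varepsilon=\omega(g(k))^{1/4}$ bounds this by $C\omega(g(k))^c$.

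If $\eta$ has a bounded density, put $T_k^*:=T_k$. Otherwise define $T_k^*$ like $T_k$, with $\tau_k$ replaced by $\max\{\tau_k,N_k^{-1/2}\}$. In both cases Lemmas~\ref{lem:sup} and~\ref{lem:trans} give $\E(T_k^*)^2\le C$. Let $\mathcal R_d^*$ be $\mathcal R_d$ with $T_k^*$ in place of $T_k$. By the Cauchy--Schwarz inequality, \eqref{count}, and \eqref{Hbounds},
\[
\E\mathcal R_d^*\le CL^{n-1}\Big(1+\sum_{g=1}^L\omega(g)^c\Big).
\]
This is always $o(L^n)$, and it is $\mathcal O(L^{n-1})$ if $\omega$ decays exponentially. This settles the case of a bounded density.

For a general law fix $N_0$. By Lemma~\ref{lem:trans}, the probability that $T_k\ne T_k^*$ for some cell with $N_k>N_0$ is at most
\[
C\sum_{k\in\N^n,\ N_k>N_0}e^{-c(k_1+\dots+k_n)}.
\]
This bound does not depend on $d$ and tends to zero as $N_0\to\infty$. Outside that event,
\[
\mathcal R_d\le\mathcal R_d^*+\sum_{N_k\le N_0}T_k.
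\]
The last sum has a bounded number of terms, so by Lemma~\ref{lem:corner} it is $o(L^n)$ in probability. Letting $d\to\infty$ and then $N_0\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
The statement about $\nu_i$ is part of Lemma~\ref{lem:limit}. By Lemmas~\ref{lem:limit} and~\ref{lem:error}, in each chart $B_d/L^n\to\nu_i/n!$ in probability. Under the hypothesis of (ii) the convergence holds in mean. Under that of (iii), $\E B_d=\nu_iL^n/n!+\mathcal O(L^{n-1})$. These are statements about the law of $B_d$ alone, so each chart may use its own coupling.

Now sum over the $2^n\Fl(\Delta)$ charts and use \eqref{reduction}, whose right-hand side is at most $C\sum_{\rm charts}\mathcal R_d$. Since $L=\log d+\mathcal O(1)$, claims (i)--(iii) follow from Lemma~\ref{lem:error}. By Lemma~\ref{lem:delete}, the same sum bounds the number of non-compact components. This gives the last claim.
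\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A square has $8$ flags and a triangle has $6$, so $A_0$ equals $16\nu$ and $12\nu$ respectively. Every compact component of $Z_d$ is a component of the affine curve and of the projective curve. Every other component of these curves contains a non-compact component of $Z_d$ or a point of a coordinate line of $\R\mathrm P^2$. Apart from the three coordinate points, such points are real zeros of at most three one-variable Kac polynomials of degree $d$. Their mean number is $\mathcal O(\log d)$, by Theorem~\ref{thm} with $n=1$. This proves (i).

Let $r=n$. By Lemma~\ref{lem:trans}, almost surely all $\tau_k$ are positive, so $Z_d$ is finite and $\#Z_d=b_0(Z_d)$. Likewise, $\nu_0$ is the mean number of zeros of the field \eqref{stationary} in a unit cube. At each point the value of this field is standard Gaussian. Its Jacobian matrix is independent of the value and has i.i.d.\ centered Gaussian entries of variance $1/4$. The absolute determinant of an $n\times n$ standard Gaussian matrix has mean $2^{n/2}\Gamma(\frac{n+1}2)/\sqrt\pi$. The Kac--Rice formula therefore gives
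\[
\nu_0=(2\pi)^{-n/2}\,2^{-n}\,\frac{2^{n/2}\,\Gamma\big(\frac{n+1}2\big)}{\sqrt\pi}=\frac{\Gamma\big(\frac{n+1}2\big)}{2^n\pi^{(n+1)/2}},
\]
and (ii) follows from Theorem~\ref{thm}(iii).
\end{proof}

\end{document}
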